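\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\vb}[1]{{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\lea}{\le_{\mathrm{E}}}
\newcommand{\ltlex}{<_{\mathrm{lex}}}

\title{Free spectra of congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{free spectrum} of a variety lists the sizes of its finitely
generated free algebras. We determine its possible rates of growth for
finitely generated congruence modular varieties: the logarithm of the size
of the free algebra of rank $n$ has order of magnitude $n^d m^n$, where $m$
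is a positive integer and $d$ is $-\frac12$ or a nonnegative integer.
In particular, the $n$-th root of this logarithm converges to an integer.
For finite groups, rings, loops and their expansions, we obtain an exact
formula for all large $n$. Integrality fails for congruence $4$-permutable
varieties.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure a finite algebra $\ab{A}$ is to count the functions
that can be composed from its operations. We write $s_{\ab{A}}(n)$ for the
number of $n$-ary term functions of $\ab{A}$. This is also the size of the
free algebra of rank $n$ in the variety generated by $\ab{A}$, and the
sequence $s_{\ab{A}}$ is called the \emph{free spectrum} of $\ab{A}$.
For the symmetric group $S_3$, it is $2^n \cdot 3^{(n-1)2^n+1}$. For the
two-element lattice, its logarithm is asymptotic to
$\binom{n}{\lfloor n/2 \rfloor}$ by a theorem of Kleitman \cite{Kle69}.
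(All logarithms have base $2$.) Both examples have the following property:
\begin{equation} \label{eq:prop}
  \text{The sequence $\sqrt[n]{\log s_{\ab{A}}(n)}$ converges to an integer.}
\end{equation}
In this paper we prove~\eqref{eq:prop} for every finite algebra that
generates a \emph{congruence modular} variety, that is, a variety all of
whose members have modular congruence lattices. This covers groups, rings,
loops, lattices, and all algebras with a Mal'cev term or an edge term.

The problem of describing the growth of free spectra is an old one; see
\cite[Chapter~12]{HM88} and the survey \cite{GK92}. Trivially,
$\log s_{\ab{A}}(n) \le |A|^n \log |A|$. Higman \cite{Hig67} and
P.~M.~Neumann \cite{Neu63} showed that for a finite group $\ab{G}$, the
function $\log s_{\ab{G}}$ grows polynomially if $\ab{G}$ is nilpotent, and
exponentially otherwise. After work of Berman and Blok \cite{BB87} and of
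Hobby and McKenzie \cite{HM88}, Kearnes \cite{Kea99} extended this dichotomy
to congruence modular varieties. Berman \cite{Ber95} gave lower bounds for
subdirectly irreducible algebras with nonabelian monolith, and estimates for
simple algebras. These results leave open which exponential rates occur, and
even whether the limit in~\eqref{eq:prop} exists. For groups, the question
whether~\eqref{eq:prop} holds is a problem of Ol'shanskii in the Kourovka
Notebook \cite{Kou}; we give this attribution from memory, and we know of no
earlier answer. The analogous statement for the codimensions of associative
PI-algebras in characteristic zero is Amitsur's conjecture, which was proved
by Giambruno and Zaicev \cite{GZ99}.

We write $u(n) \asymp v(n)$ if there are $c_1, c_2 > 0$ with
$c_1 v(n) \le u(n) \le c_2 v(n)$ for all large $n$. Algebras may have
infinitely many basic operations. Our main result gives the order of
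magnitude of $\log s_{\ab{A}}$.

\begin{thm} \label{thm:growth}
Let $\ab{A}$ be a finite algebra with $|A| \ge 2$ that generates a
congruence modular variety. Then there are $m \in \{1, \ldots, |A|\}$ and
$d \in \{-\frac12, 0, 1, 2, \ldots\}$ such that
\[
   \log s_{\ab{A}}(n) \asymp n^d m^n .
\]
If $\ab{A}$ has a Mal'cev term, then $d \neq -\frac12$.
\end{thm}

Thus~\eqref{eq:prop} holds with limit $m$. We call $m$ the
\emph{growth base} of $\ab{A}$.

A binary operation is a \emph{quasigroup operation} if all its left and
right translations are bijective. Groups, rings, modules, Lie rings and
loops have such an operation. For these algebras, the shape of the formula
for $S_3$ turns out to be the general one.

\begin{thm} \label{thm:exact}
Let $\ab{A}$ be an algebra with $t$ elements that has a quasigroup operation
among its term functions. Then there are polynomials $q_{p,j} \in \Q[x]$
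such that for all large $n$,
\[
   s_{\ab{A}}(n) = \prod_{p \le t,\ p \text{ prime}}
      p^{\, q_{p,1}(n) + q_{p,2}(n) 2^n + \cdots + q_{p,t}(n) t^n}.
\]
\end{thm}

The proof gives no bound on the degrees of these polynomials or on the
first $n$ for which the formula holds. The growth base, however, can be
described. Let $\Pol_n(\ab{A})$ be the set of $n$-ary polynomial functions
of $\ab{A}$. We call a nonempty subset $\Gamma$ of $A$ \emph{loose} if for
all $n \in \N = \{1,2,\ldots\}$ and all $\vb{a} \in \Gamma^n$, there are
$f, g \in \Pol_n(\ab{A})$ that differ at $\vb{a}$ and agree on
$\Gamma^n \setminus \{\vb{a}\}$.

\begin{thm} \label{thm:loose}
Under the assumptions of Theorem~\ref{thm:growth}, the growth base of
$\ab{A}$ is the largest size of a loose subset of $A$.
\end{thm}

These three theorems are proved in Section~\ref{sec:var}. For a group, the
growth base can be read off from the commutators of normal subgroups. We
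denote the normal closure of a group element $g$ by $N(g)$.

\begin{cor} \label{cor:group}
Let $\ab{G}$ be a nontrivial finite group. Then there are a real number
$c > 0$ and integers $d \ge 0$ and $m \ge 1$ such that
$\log s_{\ab{G}}(n)$ is asymptotic to $c\, n^d m^n$. The number $m$ is the
largest size of a subset $\Gamma$ of $G$ for which there is a chain
$\mathcal{M}$ of nontrivial normal subgroups of $\ab{G}$ such that
\begin{equation} \label{eq:chain}
  \text{for all $\gamma \neq \delta$ in $\Gamma$, some $M \in \mathcal{M}$
  satisfies $[M, N(\gamma\delta^{-1})] = M$.}
\end{equation}
\end{cor}

For instance, the growth base is $1$ for nilpotent groups, $2$ for $S_3$,
$6$ for $S_4$, and $k!$ for $S_k$ with $k \ge 5$. The corollary is derived
in Section~\ref{sec:group}.

In Section~\ref{sec:sharp}, we show that Theorem~\ref{thm:growth} is sharp
in two respects. For the second one, recall that congruence $3$-permutable
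varieties are congruence modular \cite{Jon53}.

\begin{thm} \label{thm:sharp} \mbox{}
\begin{enumerate}
\item \label{it:s1} A pair $(m,d)$ with $m \in \N$ and
  $d \in \{-\frac12, 0, 1, 2, \ldots\}$ occurs in Theorem~\ref{thm:growth}
  if and only if $m \ge 2$ or $d \ge 1$.
\item \label{it:s2} There is an algebra $\ab{A}$ with $75$ elements and four
  basic operations that generates a congruence $4$-permutable variety and
  satisfies $\log s_{\ab{A}}(n) \asymp (10\sqrt{5})^n$.
\end{enumerate}
\end{thm}

Our method comes from the proof by Aichinger and Mayr \cite{AM16} that
subvarieties of a finitely generated variety with an edge term are finitely
generated, which in turn builds on \cite{Aic10, AMM14}. They encode a set of
functions, called a \emph{clonoid}, by its \emph{forks}, and they show that
the forks are monotone with respect to a well partial order on words. They
use this to compare clonoids; we use it to count the functions in one
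clonoid. The enumeration of words that is needed follows Sam and Snowden
\cite{SS17}, whose results on Hilbert series cover clonoids with values in a
vector space. To reach congruence modular varieties, we count polynomial
functions with values in the minimal sets of tame congruence theory. Such
functions were used for lower bounds in \cite[Chapter~12]{HM88} and
\cite{Ber95}.

\section{Preliminaries from universal algebra}

We first note that adding constants to an algebra does not affect the rates
of growth that we consider.

\begin{lem} \label{lem:pol}
Let $\ab{A}$ be a finite algebra, and let $d$ and $m \ge 1$ be real numbers.
Then $\log s_{\ab{A}}(n) \asymp n^d m^n$ if and only if
$\log |\Pol_n(\ab{A})| \asymp n^d m^n$.
\end{lem}
\emph{Proof:}
Let $t := |A|$. Every $n$-ary polynomial function arises from an
$(n+t)$-ary term function by substituting a fixed list of the elements of
$A$ for the last $t$ arguments. Hence
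$s_{\ab{A}}(n) \le |\Pol_n(\ab{A})| \le s_{\ab{A}}(n+t)$. The claim follows
because $(n \pm t)^d m^{n \pm t} \asymp n^d m^n$. \qed

For $U \subseteq A$, the \emph{induced algebra} $\ab{A}|_U$ has universe
$U$, and its operations are the restrictions of those polynomial functions
of $\ab{A}$ that preserve $U$.

\begin{de}
Let $\ab{A}$ be a finite algebra, let $e \in \Pol_1(\ab{A})$ satisfy
$e \circ e = e$, and assume that $U := e(A)$ has at least two elements. We
call $U$ a \emph{quasigroup retract} if $\ab{A}|_U$ has a quasigroup
operation. We call $U$ a \emph{lattice retract} if we can write
$U = \{0,1\}$ in such a way that the operations of $\ab{A}|_U$ are exactly
the monotone Boolean functions.
\end{de}

The next lemma contains all that we need from tame congruence theory.

\begin{lem}[{cf.\ \cite{HM88}}] \label{lem:tct}
Let $\ab{A}$ be a finite algebra that generates a congruence modular
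variety, and let $a \neq b$ be elements of $A$. Then there are a quasigroup
retract or lattice retract $U$ and a function $p \in \Pol_1(\ab{A})$ with
$p(A) \subseteq U$ and $p(a) \neq p(b)$. If $\ab{A}$ has a Mal'cev term,
then it has no lattice retract.
\end{lem}
\emph{Proof:}
Let $\beta$ be the congruence generated by $(a,b)$, let $\alpha$ be a lower
cover of $\beta$, and let $U$ be an $\langle\alpha,\beta\rangle$-minimal
set. By \cite[Theorem~2.8]{HM88}, $U$ is the range of an idempotent
polynomial function $e$, and some $p \in \Pol_1(\ab{A})$ with $p(A) = U$
satisfies $(p(a),p(b)) \notin \alpha$. By \cite[Theorem~8.5]{HM88}, the type
of $\langle\alpha,\beta\rangle$ is $\mathbf{2}$, $\mathbf{3}$ or
$\mathbf{4}$, and $U$ is equal to its body.

In type $\mathbf{2}$, \cite[Lemma~4.20]{HM88} provides a ternary operation
of $\ab{A}|_U$ that becomes a permutation of $U$ whenever two of its
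arguments are fixed. Fixing one argument, we obtain a quasigroup operation.
In types $\mathbf{3}$ and $\mathbf{4}$, the body has two elements
\cite[Lemma~4.17]{HM88}, and $\ab{A}|_U$ is polynomially equivalent to a
Boolean algebra or to a lattice, respectively. In the first case, addition
modulo $2$ is a quasigroup operation. In the second case, $U$ is a lattice
retract.

Finally, if $\mu$ is a Mal'cev term function and $e$ is an idempotent
polynomial function, then $e \circ \mu$ induces a Mal'cev operation on
$e(A)$. No Mal'cev operation on $\{0,1\}$ is monotone. \qed

\section{Preliminaries from order theory}

Let $A$ be a set with $t \in \N$ elements. We regard the tuples in
$A^+ := \bigcup_{n \in \N} A^n$ as words. For $\Gamma \subseteq A$, we let
$\Gamma^*$ be the set of words over $\Gamma$, including the empty word.

\begin{de}[{\cite[Definition~3.1]{AMM14}}]
For $\vb{a}, \vb{b} \in A^+$, we write $\vb{a} \lea \vb{b}$ if $\vb{a}$ can
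be obtained from $\vb{b}$ by deleting entries, none of which is the first
occurrence of a letter in $\vb{b}$.
\end{de}

By \cite[Lemma~3.2]{AMM14}, a variant of Higman's Theorem \cite{Hig52}, the
order $\lea$ has no infinite descending chains and no infinite antichains.

We say that a function $h$ on $\N$ is a \emph{$t$-exponential polynomial} if
there are $q_1, \ldots, q_t \in \Q[x]$ with
$h(n) = \sum_{j=1}^t q_j(n) j^n$ for all large $n$. These functions form a
vector space over $\Q$. The following lemma is a version of the enumeration
of ordered languages in \cite{SS17}. We include a proof because we also need
the set $\Gamma$ in item~\eqref{it:w2}.

\begin{lem} \label{lem:words}
Let $L \subseteq A^+$ be downward closed with respect to $\lea$. Then we
have:
\begin{enumerate}
\item \label{it:w1} The function $n \mapsto |L \cap A^n|$ is a
  $t$-exponential polynomial.
\item \label{it:w2} If $L$ is infinite, then there are integers $d \ge 0$
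  and $m \ge 1$, an $m$-element set $\Gamma \subseteq A$, and
  $\vb{u}, \vb{v} \in A^*$ such that $|L \cap A^n| \asymp n^d m^n$ and
  $\vb{u}\vb{w}\vb{v} \in L$ for all $\vb{w} \in \Gamma^*$.
\end{enumerate}
\end{lem}
\emph{Proof:}
The set $A^+ \setminus L$ has finitely many minimal elements. Let
$\ell \ge t$ be an upper bound for their lengths. We define the \emph{state}
of $\vb{a} \in A^+$ by
\[
  \sigma(\vb{a}) := \{ \vb{w} \in A^+ \mid \vb{w} \lea \vb{a},\
                       |\vb{w}| \le \ell \}.
\]
There are only finitely many states, and they have three properties.

First, $\sigma(\vb{a})$ determines whether $\vb{a} \in L$. Indeed,
$\vb{a} \notin L$ if and only if $\sigma(\vb{a})$ contains a minimal element
of $A^+ \setminus L$.

Second, $\sigma(\vb{a})$ and $c \in A$ determine $\sigma(\vb{a}c)$. Since
$\ell \ge t$, the set $\sigma(\vb{a})$ is nonempty, and each of its members
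has the same letters as $\vb{a}$. So the state tells whether $c$ occurs in
$\vb{a}$. Let
$W := \{ \vb{w}c \mid \vb{w} \in \sigma(\vb{a}),\ |\vb{w}| < \ell \}$.
Then $\sigma(\vb{a}c) = \sigma(\vb{a}) \cup W$ if $c$ occurs in $\vb{a}$,
and $\sigma(\vb{a}c) = W$ otherwise.

Third, a state that has been left is never reached again. To see this,
assume $\sigma(\vb{a}) = \sigma(\vb{a}\vb{b})$. Then all letters of $\vb{b}$
occur in $\vb{a}$. For each prefix $\vb{b}'$ of $\vb{b}$, we therefore have
$\vb{a} \lea \vb{a}\vb{b}' \lea \vb{a}\vb{b}$, and thus
$\sigma(\vb{a}\vb{b}') = \sigma(\vb{a})$.

Now we read a word $\vb{a} \in L$ from left to right. Let $y_1$ be its first
letter, and let $y_2, \ldots, y_r$ be the later entries at which the state
changes. We call $y_1 \cdots y_r$ the \emph{skeleton} of $\vb{a}$. By the
third property, $r$ is at most the number of states, and so there are
finitely many skeletons. For a fixed skeleton, let
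\[
  \Gamma_i := \{ c \in A \mid
     \sigma(y_1 \cdots y_i c) = \sigma(y_1 \cdots y_i) \}.
\]
By the second property, the words with this skeleton are exactly the words
$y_1 \vb{w}_1 \cdots y_r \vb{w}_r$ with $\vb{w}_i \in \Gamma_i^*$, and each
of them has only one such factorization. By the first property, they all lie
in $L$. Hence $\sum_n |L \cap A^n| x^n$ is a finite sum of series of the
form
\begin{equation} \label{eq:series}
   \frac{x^r}{(1 - |\Gamma_1| x) \cdots (1 - |\Gamma_r| x)} .
\end{equation}
Decomposition into partial fractions yields~\eqref{it:w1}.

For~\eqref{it:w2}, consider a summand~\eqref{eq:series} that is not a
polynomial. Let $m := \max_i |\Gamma_i|$, and let $d+1$ be the number of
indices at which this maximum is attained. The only pole of smallest modulus
is $1/m$, and it has order $d+1$. Since the coefficients are nonnegative,
the $n$-th one is $\asymp n^d m^n$. We choose a summand for which $(m,d)$ is
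lexicographically largest, and an index $i$ with $|\Gamma_i| = m$. Then
$\Gamma := \Gamma_i$, $\vb{u} := y_1 \cdots y_i$ and
$\vb{v} := y_{i+1} \cdots y_r$ are as required. \qed

The value $d = -\frac12$ in Theorem~\ref{thm:growth} comes from the
following consequence of the classical estimates for Dedekind's problem.

\begin{lem} \label{lem:monotone}
Let $Q$ be a partially ordered set with $m$ elements that is not an
antichain, and let $D(n)$ be the number of monotone functions from $Q^n$ to
$\{0,1\}$. Then $\log D(n) \asymp n^{-1/2} m^n$.
\end{lem}
\emph{Proof:}
Let $\rho : Q \to \{1, \ldots, m\}$ be strictly monotone. For a uniformly
random $\vb{x} \in Q^n$, the sum $\sum_i \rho(x_i)$ has variance at most
$m^2 n$. By Chebyshev's inequality, it lies within $2m\sqrt{n}$ of its mean
for at least half of all tuples. Hence it takes the same value on at least
$m^n / (8m\sqrt{n} + 2)$ tuples. These tuples form an antichain, and every
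$\{0,1\}$-valued function on an antichain has a monotone extension. This
proves the lower bound.

For the upper bound, we fix $u < v$ in $Q$. Prescribing the positions and
the values of all entries outside $\{u,v\}$ partitions $Q^n$ into Boolean
cubes, of which $\binom{n}{k}(m-2)^{n-k}$ have dimension $k$. By Hansel's
Theorem \cite{Han66}, there are at most $3^{b_k}$ monotone Boolean functions
of $k$ variables, where
$b_k := \binom{k}{\lfloor k/2 \rfloor} \le 2^k / \sqrt{k+1}$. Let $K$ be
binomially distributed with parameters $n$ and $2/m$. Then
$\mathbb{E}\,(K+1)^{-1} \le m/(2n+2)$, and the Cauchy--Schwarz inequality
gives
\[
  \frac{\log D(n)}{\log 3}
  \le \sum_{k=0}^n \binom{n}{k} \frac{(m-2)^{n-k} 2^k}{\sqrt{k+1}}
  = m^n \, \mathbb{E}\,(K+1)^{-1/2}
  \le m^n \sqrt{\frac{m}{2n+2}} .
\]
This is the required upper bound. \qed

\section{Clonoids}

In this section, we count the functions in a clonoid whose target algebra
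has a quasigroup operation. Let $A$ be a linearly ordered set with
$t \in \N$ elements, and let $\ltlex$ be the lexicographic order on $A^n$.

\begin{de}[{\cite[Definition~4.1]{AM16}}]
Let $\ab{B}$ be an algebra, let $C \subseteq \bigcup_{n \in \N} B^{A^n}$,
and write $C^{[n]}$ for the set of $n$-ary members of $C$. Then $C$ is a
\emph{clonoid} with source set $A$ and target algebra $\ab{B}$ if every
$C^{[n]}$ is a subuniverse of $\ab{B}^{A^n}$, and $C$ is closed under
permuting arguments, identifying arguments, and adding dummy arguments.
\end{de}

The set of \emph{forks} of $C$ at $\vb{a} \in A^n$ is
\[
  \varphi(C,\vb{a}) := \{ (f(\vb{a}), g(\vb{a})) \mid f, g \in C^{[n]},\
     f(\vb{c}) = g(\vb{c}) \text{ for all } \vb{c} \ltlex \vb{a} \}.
\]
A fork $(b,b')$ is \emph{proper} if $b \neq b'$. The following lemma of
Aichinger and Mayr links forks to the order $\lea$.

\begin{lem}[{\cite[Lemma~4.3]{AM16}}] \label{lem:forks}
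Let $C$ be a clonoid with source set $A$, and let $\vb{a}, \vb{b} \in A^+$.
If $\vb{a} \lea \vb{b}$, then
$\varphi(C,\vb{b}) \subseteq \varphi(C,\vb{a})$.
\end{lem}

Although the forks need not determine a clonoid, a quasigroup operation
makes them determine its size.

\begin{lem} \label{lem:product}
Let $\ab{B}$ be a finite algebra with a quasigroup operation among its term
functions, and let $C$ be a nonempty clonoid with source set $A$ and target
algebra $\ab{B}$. For $\vb{a} \in A^+$, let
\[
   k(\vb{a}) := \frac{|\varphi(C,\vb{a})|}
                     {|\{ b \in B \mid (b,b) \in \varphi(C,\vb{a}) \}|}.
\]
Then $k(\vb{a}) \in \{1, \ldots, |B|\}$, we have $k(\vb{a}) \ge 2$ if and
only if $C$ has a proper fork at $\vb{a}$, and
$|C^{[n]}| = \prod_{\vb{a} \in A^n} k(\vb{a})$ for all $n \in \N$.
\end{lem}
\emph{Proof:}
Let $\cdot$ be the quasigroup operation. Its translations are permutations
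of finite order, and therefore the two divisions are term functions. Thus
$\mu(x,y,z) := (x/(y \backslash y)) \cdot (y \backslash z)$ is a Mal'cev
term function of $\ab{B}$.

We fix $\vb{a} \in A^n$. For $f \in C^{[n]}$, let $V(f)$ be the set of
values at $\vb{a}$ of those functions in $C^{[n]}$ that agree with $f$ at
all $\vb{c} \ltlex \vb{a}$. We claim that
\begin{equation} \label{eq:V}
   V(f) = \{ b \in B \mid (f(\vb{a}), b) \in \varphi(C,\vb{a}) \}.
\end{equation}
The inclusion $\subseteq$ holds by definition. Conversely, if $g, g'$
witness the fork $(f(\vb{a}),b)$, then $\mu(f,g,g')$ agrees with $f$ before
$\vb{a}$ and has the value $b$ at $\vb{a}$.

Next, let $f, f' \in C^{[n]}$, and let $h := f \backslash f'$. If $g$ agrees
with $f$ before $\vb{a}$, then $g \cdot h$ agrees with $f'$ before $\vb{a}$.
Hence $b \mapsto b \cdot h(\vb{a})$ maps $V(f)$ injectively into $V(f')$. By
symmetry, $|V(f)|$ does not depend on $f$. The first components of the forks
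at $\vb{a}$ are exactly the values $f(\vb{a})$, and these are exactly the
elements $b$ with $(b,b) \in \varphi(C,\vb{a})$. Therefore~\eqref{eq:V}
yields $|V(f)| = k(\vb{a})$, which proves the first two assertions.

Finally, we choose the values of a function in $C^{[n]}$ one after the other
in lexicographic order. Whatever has been chosen before $\vb{a}$, there are
exactly $k(\vb{a})$ possible values at $\vb{a}$. This proves the product
formula. \qed

\begin{thm} \label{thm:clonoid}
Let $\ab{B}$ and $C$ be as in Lemma~\ref{lem:product}. Then we have:
\begin{enumerate}
\item \label{it:c1} For each prime $p$, the exponent of $p$ in $|C^{[n]}|$
  is a $t$-exponential polynomial in $n$. It is zero if $p > |B|$.
\item \label{it:c2} If $|C^{[n]}|$ is unbounded, then there are integers
  $d \ge 0$ and $m \ge 1$, an $m$-element set $\Gamma \subseteq A$, and
  $\vb{u}, \vb{v} \in A^*$ such that $\log |C^{[n]}| \asymp n^d m^n$ and $C$
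  has a proper fork at $\vb{u}\vb{w}\vb{v}$ for every $\vb{w} \in \Gamma^*$.
\end{enumerate}
\end{thm}
\emph{Proof:}
For $\alpha \subseteq B \times B$, let $h_\alpha(n)$ be the number of
$\vb{a} \in A^n$ with $\varphi(C,\vb{a}) = \alpha$. By
Lemma~\ref{lem:forks}, the set
$\{ \vb{a} \in A^+ \mid \alpha \subseteq \varphi(C,\vb{a}) \}$ is downward
closed. So $\sum_{\beta \supseteq \alpha} h_\beta$ is a $t$-exponential
polynomial by Lemma~\ref{lem:words}. Downward induction on $\alpha$ shows
that the same is true of every $h_\alpha$. Since $k(\vb{a})$ depends only on
$\varphi(C,\vb{a})$, Lemma~\ref{lem:product} expresses the exponent of $p$
in $|C^{[n]}|$ as a linear combination of the numbers $h_\alpha(n)$ with
fixed integer coefficients. These coefficients vanish for $p > |B|$. This
proves~\eqref{it:c1}.

For~\eqref{it:c2}, let $L$ be the set of words at which $C$ has a proper
fork. It is downward closed by Lemma~\ref{lem:forks}, and
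Lemma~\ref{lem:product} gives
\begin{equation} \label{eq:sandwich}
   |L \cap A^n| \le \log |C^{[n]}| \le |L \cap A^n| \cdot \log |B| .
\end{equation}
Thus $L$ is infinite, and Lemma~\ref{lem:words}\,\eqref{it:w2} applies. \qed

\section{Clonoids of polynomial functions}

Let $\ab{A}$ be a finite algebra, and let $U = e(A)$ be a quasigroup retract
or a lattice retract. We fix any linear order on $A$, and we define
\[
   C_U := \bigcup_{n \in \N}
          \{ f \in \Pol_n(\ab{A}) \mid f(A^n) \subseteq U \}.
\]
This is a clonoid with source set $A$ and target algebra $\ab{A}|_U$. It is
also closed under substituting constants for some of the arguments. For
$\Gamma \subseteq A$, we say that $U$ \emph{isolates} $\vb{a}$ in $\Gamma^n$
if there are $f, g \in C_U^{[n]}$ that differ at $\vb{a} \in \Gamma^n$ and
agree on $\Gamma^n \setminus \{\vb{a}\}$.

\begin{lem} \label{lem:retract}
There are $m \in \{1, \ldots, |A|\}$ and $d$ with the following properties:
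\begin{enumerate}
\item \label{it:r1} We have $\log |C_U^{[n]}| \asymp n^d m^n$. Here $d$ is a
  nonnegative integer if $U$ is a quasigroup retract, and $d = -\frac12$ if
  $U$ is a lattice retract.
\item \label{it:r2} The algebra $\ab{A}$ has a loose subset with $m$
  elements.
\item \label{it:r3} If $\Gamma \subseteq A$ and $|\Gamma| > m$, then $U$
  isolates only $o(|\Gamma|^n)$ tuples in $\Gamma^n$.
\end{enumerate}
\end{lem}
\emph{Proof:}
We first treat a quasigroup retract $U$. The functions
$e(x_1), \ldots, e(x_n)$ are distinct, and so $|C_U^{[n]}|$ is unbounded.
Theorem~\ref{thm:clonoid}\,\eqref{it:c2} provides $m$ and $d$
with~\eqref{it:r1}. It also provides an $m$-element set $\Gamma$ and words
$\vb{u}, \vb{v}$, which we use to prove~\eqref{it:r2}.

Let $D$ be the set of restrictions of the functions in $C_U$ to powers of
$\Gamma$. Then $D$ is a clonoid with source set $\Gamma$ and target algebra
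$\ab{A}|_U$. Let $\vb{w} \in \Gamma^n$, and let $f, g$ witness a proper fork
of $C_U$ at $\vb{u}\vb{w}\vb{v}$. Since $\vb{c} \ltlex \vb{w}$ implies
$\vb{u}\vb{c}\vb{v} \ltlex \vb{u}\vb{w}\vb{v}$, the functions
$\vb{x} \mapsto f(\vb{u}\vb{x}\vb{v})$ and
$\vb{x} \mapsto g(\vb{u}\vb{x}\vb{v})$ witness a proper fork of $D$ at
$\vb{w}$. Applying~\eqref{eq:sandwich} to $D$, we obtain
\begin{equation} \label{eq:Dlarge}
   \log |D^{[n]}| \ge m^n \quad \text{for all } n \in \N .
\end{equation}
Suppose that $U$ does not isolate some $\vb{a}$ in $\Gamma^k$, and let
$X := \Gamma^k \setminus \{\vb{a}\}$. Then two functions in $D^{[k]}$ that
agree on $X$ are equal. Let $r \in \N$, and let $f, g \in D^{[kr]}$ agree on
$X^r$. By induction on $i$, they agree on $(\Gamma^k)^i \times X^{r-i}$: for
the step to $i$, we substitute constants for all blocks of arguments except
the $i$-th one, and we obtain two functions in $D^{[k]}$ that agree on $X$.
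Hence $f = g$. This shows $\log |D^{[kr]}| \le (m^k - 1)^r \log |U|$, which
contradicts~\eqref{eq:Dlarge} for large $r$. Thus $\Gamma$ is loose.

For~\eqref{it:r3}, let $\Gamma$ now be any subset with more than $m$
elements, and define $D$ as before. If $U$ isolates $\vb{a}$ in $\Gamma^n$,
then $D$ has a proper fork at $\vb{a}$. By~\eqref{eq:sandwich}, the number
of such tuples is at most $\log |D^{[n]}| \le \log |C_U^{[n]}|$, which is
$o(|\Gamma|^n)$.

We turn to a lattice retract $U = \{0,1\}$. For $a, b \in A$, we write
$a \preceq b$ if $p(a) \le p(b)$ for all $p \in C_U^{[1]}$, and $a \sim b$
if $a \preceq b \preceq a$. Both relations are extended to $A^n$
componentwise. Let $Q$ be the partially ordered set $A/{\sim}$, and let
$m := |Q|$. Every $p \in C_U^{[1]}$ restricts to an operation of
$\ab{A}|_U$, and so $0 \preceq 1$. The function $e$ shows
$1 \not\preceq 0$. Hence $Q$ is not an antichain.

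We claim that $C_U^{[n]}$ is the set of all monotone functions from
$(A^n, \preceq)$ to $\{0,1\}$. If we fix all but one argument of
$f \in C_U^{[n]}$, we obtain a member of $C_U^{[1]}$. So $f$ is monotone in
each argument, and therefore monotone. Conversely, for $\vb{a} \in A^n$, let
$\chi_{\vb{a}}$ be the characteristic function of
$\{ \vb{c} \mid \vb{a} \preceq \vb{c} \}$. It is the meet of all functions
$p(x_i)$ with $i \le n$, $p \in C_U^{[1]}$ and $p(a_i) = 1$, and thus lies
in $C_U$. Every monotone function is constantly $0$ or a join of functions
$\chi_{\vb{a}}$. This proves the claim, and~\eqref{it:r1} follows from
Lemma~\ref{lem:monotone}.

Changing the value of $\chi_{\vb{a}}$ to $0$ on the $\sim$-class of $\vb{a}$
gives another monotone function. Hence every set of representatives for
$\sim$ is loose, which proves~\eqref{it:r2}. Finally, if $|\Gamma| > m$,
then $\Gamma$ contains $\gamma \neq \delta$ with $\gamma \sim \delta$.
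Replacing an entry $\gamma$ by $\delta$ does not change the value of any
function in $C_U$. So $U$ isolates no tuple in which $\gamma$ occurs, and
therefore at most $(|\Gamma|-1)^n$ tuples in $\Gamma^n$. \qed

\section{Varieties} \label{sec:var}

We now assemble the proofs of the first three theorems.

\emph{Proof of Theorem~\ref{thm:growth}:}
By Lemma~\ref{lem:tct}, there are retracts $U_1, \ldots, U_r$, each a
quasigroup retract or a lattice retract, and functions
$p_i \in C_{U_i}^{[1]}$ such that any two distinct elements of $A$ have
distinct images under some $p_i$. Therefore the map
$f \mapsto (p_1 \circ f, \ldots, p_r \circ f)$ from $\Pol_n(\ab{A})$ to
$\prod_i C_{U_i}^{[n]}$ is injective. Since
$C_{U_i}^{[n]} \subseteq \Pol_n(\ab{A})$, we obtain
\[
   \max_i \, \log |C_{U_i}^{[n]}| \le \log |\Pol_n(\ab{A})|
   \le \sum_{i=1}^r \log |C_{U_i}^{[n]}| .
\]
Let $(m_i, d_i)$ be the pair that Lemma~\ref{lem:retract} assigns to $U_i$,
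and let $(m,d)$ be the lexicographically largest of these pairs. Then
$\log |\Pol_n(\ab{A})| \asymp n^d m^n$, and Lemma~\ref{lem:pol} transfers
this to $s_{\ab{A}}$. If $\ab{A}$ has a Mal'cev term, then all $U_i$ are
quasigroup retracts, and so $d \ge 0$. \qed

\emph{Proof of Theorem~\ref{thm:exact}:}
The term functions of $\ab{A}$ form a nonempty clonoid with source set $A$
and target algebra $\ab{A}$. We apply
Theorem~\ref{thm:clonoid}\,\eqref{it:c1} to this clonoid. \qed

\emph{Proof of Theorem~\ref{thm:loose}:}
We keep the notation from the proof of Theorem~\ref{thm:growth}; thus
$m = \max_i m_i$. By Lemma~\ref{lem:retract}\,\eqref{it:r2}, there is a
loose set of size $m$. Suppose that $\Gamma$ is loose and $|\Gamma| > m$.
Let $\vb{a} \in \Gamma^n$, and let $f, g \in \Pol_n(\ab{A})$ differ at
$\vb{a}$ and nowhere else in $\Gamma^n$. For some $i$, the same holds for
$p_i \circ f$ and $p_i \circ g$. Hence each of the $|\Gamma|^n$ tuples is
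isolated by one of $U_1, \ldots, U_r$. For large $n$, this contradicts
Lemma~\ref{lem:retract}\,\eqref{it:r3}. \qed

\section{On the growth base of a finite group} \label{sec:group}

In this section, we determine the loose subsets of a group $\ab{G}$.
Commutators of several subgroups are left-normed, so that
$[X,Y,Z] = [[X,Y],Z]$. Let $H$ be the free product of $\ab{G}$ and the free
group on $x_1, \ldots, x_n$. The elements of $H$ induce the $n$-ary
polynomial functions of $\ab{G}$. Let $\varepsilon_i$ be the endomorphism of
$H$ that sends $x_i$ to $1$ and fixes $G$ and all other $x_j$. Its kernel is
the normal closure $X_i$ of $x_i$, and $h^{-1}\varepsilon_i(h) \in X_i$ for
all $h \in H$.

The following fact belongs to the commutator calculus that goes back to
Higman; compare \cite[Chapter~3]{Neu67} and the description of higher
commutators of groups in \cite{May11}.

\begin{lem} \label{lem:comm}
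For $k \le n$, let $T_k$ be the product of the subgroups
$[X_{\pi(1)}, \ldots, X_{\pi(k)}]$, where $\pi$ runs through the
permutations of $\{1, \ldots, k\}$. Then
$X_1 \cap \cdots \cap X_k \subseteq T_k$.
\end{lem}
\emph{Proof:}
We use induction on $k$. The case $k = 1$ is trivial, so let $k \ge 2$. For
normal subgroups $Y' \le Y$ of $H$, we call $(Y,Y')$ \emph{stable} if
$\varepsilon_k(y) \in yY'$ for all $y \in Y$. It suffices to check this on
generators of $Y$. For $i < k$, the pair $(X_i, [X_i,X_k])$ is stable,
because $\varepsilon_k$ moves each conjugate of $x_i$ by a conjugation with
an element of $X_k$. If $(Y,Y')$ and $(Z,Z')$ are stable, then so is
$([Y,Z], [Y',Z][Y,Z'])$. Indeed, modulo $[Y',Z][Y,Z']$, the group $Y'$
centralizes $Z$ and the group $Z'$ centralizes $Y$, and so
$[yy',zz'] \equiv [y,z]$. Moreover, the three subgroups lemma gives
\[
   [Y,[X_i,X_k]] \le [Y,X_i,X_k]\,[Y,X_k,X_i].
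\]
Now let $i_1, \ldots, i_l < k$, let $Y := [X_{i_1}, \ldots, X_{i_l}]$, and
let $Y'$ be the product of the $l$ commutators obtained by inserting $X_k$
after one of the entries. Induction on $l$ shows that $(Y,Y')$ is stable.
Hence $\varepsilon_k(w) \in wT_k$ for all $w \in T_{k-1}$. If
$w \in X_1 \cap \cdots \cap X_k$, then $w \in T_{k-1}$ and
$\varepsilon_k(w) = 1$, and therefore $w \in T_k$. \qed

\emph{Proof of Corollary~\ref{cor:group}:}
By Theorem~\ref{thm:exact}, there are real polynomials $r_j$ with
$\log s_{\ab{G}}(n) = \sum_j r_j(n) j^n$ for large $n$. The dominant term of
this sum has the form $c\, n^d m^n$, where $m$ is the growth base. By
Theorem~\ref{thm:loose}, it remains to show that a nonempty set
$\Gamma \subseteq G$ is loose if and only if some chain $\mathcal{M}$ of
nontrivial normal subgroups satisfies~\eqref{eq:chain}. Both conditions hold
if $|\Gamma| = 1$, and so we assume $|\Gamma| \ge 2$.

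For the ``only if''-direction, let
$(\gamma_1,\delta_1), \ldots, (\gamma_n,\delta_n)$ list every ordered pair
of distinct elements of $\Gamma$ exactly $|G|+1$ times, and let
$c_i := \gamma_i \delta_i^{-1}$. Since $\Gamma$ is loose, there is
$h \in \Pol_n(\ab{G})$ whose value is different from $1$ at
$(\gamma_1, \ldots, \gamma_n)$ and equal to $1$ on the rest of $\Gamma^n$.
Let $w_0 \in H$ induce the function $h(x_1\delta_1, \ldots, x_n\delta_n)$.
On $E := \prod_i \{1,c_i\}$, this function differs from $1$ exactly at
$\vb{c} := (c_1, \ldots, c_n)$. We define
$w_i := w_{i-1}\,\varepsilon_i(w_{i-1})^{-1}$. Inductively,
$\varepsilon_i(w_{i-1})$ is constantly $1$ on $E$, and so $w_i$ and $w_0$
agree on $E$. Since the $\varepsilon_i$ are commuting idempotent
endomorphisms, we have $w_n \in X_1 \cap \cdots \cap X_n$.

Evaluation at $\vb{c}$ maps $X_i$ onto $N(c_i)$, and $w_n(\vb{c}) \neq 1$.
By Lemma~\ref{lem:comm}, we can therefore renumber the pairs in such a way
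that $[N(c_1), \ldots, N(c_n)]$ is nontrivial. The groups
$M_i := [N(c_1), \ldots, N(c_i)]$ form a descending chain of nontrivial
normal subgroups. Fewer than $|G|$ indices $i \ge 2$ satisfy
$M_i \neq M_{i-1}$. Thus every pair occurs at some index $i \ge 2$ with
$[M_{i-1}, N(c_i)] = M_{i-1}$, which proves~\eqref{eq:chain}.

For the ``if''-direction, let $\vb{a} \in \Gamma^n$. We regard
$P := \Pol_n(\ab{G})$ as a group under pointwise multiplication, and we let
$\eta : P \to G$ be evaluation at $\vb{a}$. Let
$(i_1,\delta_1), \ldots, (i_r,\delta_r)$ be all pairs $(i,\delta)$ with
$i \le n$ and $\delta \in \Gamma \setminus \{a_i\}$. For each $l$, we choose
$M_l \in \mathcal{M}$ with $[M_l, N(a_{i_l}\delta_l^{-1})] = M_l$. Since
$\mathcal{M}$ is a chain, we may assume
$M_1 \supseteq \cdots \supseteq M_r$. Let $Z_l$ be the normal closure in $P$
of the function $x_{i_l}\delta_l^{-1}$. Since $\eta$ is surjective, we have
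$\eta(Z_l) = N(a_{i_l}\delta_l^{-1})$. We define normal subgroups of $P$ by
\[
   Y_0 := P, \qquad Y_l := [\, Y_{l-1} \cap \eta^{-1}(M_l),\, Z_l \,].
\]
If $\eta(Y_{l-1}) \supseteq M_l$, then
$\eta(Y_l) = [M_l, \eta(Z_l)] = M_l$. By induction, $\eta(Y_r) = M_r$, and
so there is $h \in Y_r$ with $h(\vb{a}) \neq 1$. From
$Y_l \subseteq Y_{l-1} \cap Z_l$, we get $h \in Z_1 \cap \cdots \cap Z_r$.
Every $\vb{b} \in \Gamma^n \setminus \{\vb{a}\}$ satisfies
$b_{i_l} = \delta_l$ for some $l$, and therefore $h(\vb{b}) = 1$. Comparing
$h$ with the constant function $1$, we see that $\Gamma$ is loose. \qed

\section{On the sharpness of the main theorem} \label{sec:sharp}

\emph{Proof of Theorem~\ref{thm:sharp}\,\eqref{it:s1}:}
If $|A| \ge 2$, then $s_{\ab{A}}(n) \ge n$. This excludes the pairs
$(1,-\frac12)$ and $(1,0)$.

For $m \ge 2$, we take an $m$-element chain $Q$ with all monotone
operations. This is an expansion of a lattice. A monotone function into $Q$
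is determined by $m-1$ monotone functions into $\{0,1\}$. With $D(n)$ as in
Lemma~\ref{lem:monotone}, the free spectrum therefore lies between $D(n)$
and $D(n)^{m-1}$. This realizes $(m,-\frac12)$.

For integers $m \ge 1$ and $d \ge 0$, let
$A := \Z_m \times \Z_2 \times \Z_2$. We write the elements of $A^n$ as
$(\vb{x},\vb{y},\vb{z})$, and we consider all operations
\[
  (\vb{x},\vb{y},\vb{z}) \mapsto
  \bigl(\lambda(\vb{x}),\ \mu(\vb{y}),\ \mu(\vb{z}) + q(\vb{x},\vb{y})\bigr).
\]
Here $\lambda$ is a linear form over $\Z_m$, $\mu$ is a linear form over
$\Z_2$, and for each fixed $\vb{x}$, the function $q(\vb{x},\vb{y})$ is a
polynomial over $\Z_2$ of degree at most $d$ in $\vb{y}$. These operations
include the projections and the addition of $A$, and they are closed under
composition. The logarithm of the number of $n$-ary ones is
$n \log (2m) + m^n \sum_{i \le d} \binom{n}{i}$. This is $\asymp n^d m^n$
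unless $(m,d) = (1,0)$. \qed

In the remaining example, one coordinate is modelled on Polin's nonmodular
variety \cite{Pol77}. It carries Boolean functions that are defined only on
a part of $A^n$, and we arrange that the relevant parts have an irrational
rate of growth.

\emph{Proof of Theorem~\ref{thm:sharp}\,\eqref{it:s2}:}
Let $K := \Z_5$, and let $R := \{ (u,u^2) \mid u \in K \}$. This set has
five elements, and it meets every affine line of $K^2$ in at most two
points. Let $P := \{0,1,\infty\}$. We extend addition and multiplication
modulo $2$ to $P$ by letting the result be $\infty$ whenever an argument is
$\infty$. Let $A := K \times K \times P$. For $a = (a_1,a_2,a_3)$, and
likewise $b$ and $c$, we define
\begin{align*}
  p_1(a,b,c) &:= \begin{cases}
      (a_1,a_2,\infty) & \text{if $b_3 \neq \infty$ and $c_3 = \infty$,} \\
      a & \text{otherwise,} \end{cases} \\
  p_2(a,b,c) &:= (a_1-b_1+c_1,\ a_2-b_2+c_2,\ a_3+b_3+c_3), \\
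  \nu(a,b)   &:= (a_1,\ a_2,\ 1 + a_3 b_3), \\
  \tau(a,b,c) &:= \begin{cases}
      (a_1,a_2,1) & \text{if $(a_1,b_1) \in R$ and $a_1 = c_2$,} \\
      (a_1,a_2,0) & \text{if $(a_1,b_1) \in R$ and $a_1 \neq c_2$,} \\
      (a_1,a_2,\infty) & \text{if $(a_1,b_1) \notin R$.} \end{cases}
\end{align*}
Let $\ab{A} := \langle A, p_1, p_2, \nu, \tau \rangle$, and let
$p_3(a,b,c) := p_1(c,b,a)$. The definitions give
\begin{align*}
   a &= p_1(a,b,b), & p_1(a,a,b) &= p_2(a,b,b), \\
   p_2(a,a,b) &= p_3(a,b,b), & p_3(a,a,b) &= b .
\end{align*}
By \cite{HM73}, these identities imply that $\ab{A}$ generates a congruence
$4$-permutable variety. By Lemma~\ref{lem:pol}, it suffices to estimate
$|\Pol_n(\ab{A})|$. We write the elements of $A^n$ as
$(\vb{x},\vb{y},\vb{z}) \in K^n \times K^n \times P^n$. For a polynomial
function $f = (f_1,f_2,f_3)$, let $S(f)$ be the set of points at which
$f_3 \neq \infty$.

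For the lower bound, let $n$ be even, and let
\[
  T := \{ (\vb{x},\vb{y},\vb{z}) \mid \vb{z} \in \{0,1\}^n,\
          (x_{2i-1},x_{2i}) \in R \text{ for all } i \le n/2 \}.
\]
Then $|T| = (10\sqrt5)^n$. Let $F$ be the set of all restrictions $f_3|_T$
with $f \in \Pol_n(\ab{A})$ and $T \subseteq S(f)$. The projections show
that $F$ contains all $z_i$. Substituting constants into $\tau$, we see that
$F$ contains the characteristic functions of the conditions $x_{2i-1} = u$
and $y_i = u$ for all $u \in K$. So $F$ separates the points of $T$. Because
of $\nu$, it is closed under all Boolean operations. Hence $F = \{0,1\}^T$
and $\log |\Pol_n(\ab{A})| \ge (10\sqrt5)^n$. For odd $n$, we use
$|\Pol_n(\ab{A})| \ge |\Pol_{n-1}(\ab{A})|$.

For the upper bound, let $S \subseteq A^n$. Let $\Lambda(S)$ be the set of
pairs $(\lambda,\mu)$ of affine functions $K^n \to K$ such that
$(\lambda(\vb{x}),\mu(\vb{x})) \in R$ for all
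$(\vb{x},\vb{y},\vb{z}) \in S$. We call two points of $S$
\emph{$S$-equivalent} if they have the same $\vb{y}$, the same set
$\{ i \mid z_i = 1 \}$, and the same values
$(\lambda(\vb{x}),\mu(\vb{x}))$ for all $(\lambda,\mu) \in \Lambda(S)$. If
$S' \subseteq S$, then $\Lambda(S') \supseteq \Lambda(S)$, and so
$S'$-equivalent points are $S$-equivalent. We claim that every
$f \in \Pol_n(\ab{A})$ has the following properties:
\begin{enumerate}
\item[(a)] $f_1$ is an affine function of $\vb{x}$, and $f_2$ is an affine
  function of $\vb{y}$.
\item[(b)] Membership in $S(f)$ depends only on $\vb{x}$ and
  $\{ i \mid z_i = \infty \}$.
\item[(c)] $f_3$ has equal values at $S(f)$-equivalent points.
\end{enumerate}
These are clear for projections and constants, and all basic operations
preserve~(a). Let $g, h, k$ have all three properties. If $f = p_1(g,h,k)$,
then $S(f)$ is a Boolean combination of $S(g)$, $S(h)$ and $S(k)$ that is
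contained in $S(g)$, and $f_3 = g_3$ on $S(f)$. If $f = p_2(g,h,k)$ or
$f = \nu(g,h)$, then $S(f)$ is the intersection of the corresponding sets
for the arguments, and $f_3$ is a function of their third components. If
$f = \tau(g,h,k)$, then $S(f)$ is defined by
$(g_1(\vb{x}),h_1(\vb{x})) \in R$. Thus $(g_1,h_1) \in \Lambda(S(f))$, and
on $S(f)$ the value of $f_3$ is determined by $g_1(\vb{x})$ and $\vb{y}$. In
each case, $f$ satisfies (b) and (c). This proves the claim.

It remains to count the $S$-equivalence classes. We go through the pairs
$(\lambda,\mu) \in \Lambda(S)$ in some order, and we keep track of the
dimension of the space spanned by the linear parts of the functions seen so
far. Assume that the values of all earlier pairs at a point of $S$ are
given. If the next pair does not increase the dimension, its value is
determined. If it increases the dimension by $1$, its value lies on a
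prescribed affine line and in $R$, which leaves at most $2 \le \sqrt5$
possibilities. If it increases the dimension by $2$, there are at most
$|R| = 5$ possibilities. The dimension never exceeds $n$, and so the pairs
take at most $(\sqrt5)^n$ lists of values on $S$. Hence there are at most
$5^n \cdot 2^n \cdot (\sqrt5)^n$ classes. Now (a), (b) and (c) yield
\[
   \log |\Pol_n(\ab{A})| \le 2(n+1)\log 5 + 10^n + (10\sqrt5)^n ,
\]
which completes the proof. \qed

\end{document}
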